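# Online learning to rank with an unknown click model: Minimax regret and adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by search and recommendation, we study a learner that displays $K$ out of $L$ items in each of $n$ rounds and observes clicks. The probability of a click is the product of the item's attractiveness and an unknown examination probability, which may depend on the items displayed above it. This framework contains the cascade and position-based models. Its minimax regret was known to lie between $\sqrt{KLn}$ and $K\sqrt{Ln}$, up to logarithmic factors. We show that the lower bound is the correct one. Our algorithm partitions graphs of confident comparisons into antichains at several resolutions, and has regret $O(\sqrt{KLn\log(nL)})$ up to a lower-order term. It also replaces $K$ by the expected number of clicks on the best list, without knowing that number. As a result, one algorithm is minimax optimal up to logarithmic factors in the cascade model and in position-based models with any decreasing examination profile.

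## 1 Introduction

Consider a search engine that repeatedly shows a short list of items and learns from the clicks it receives. A missing click is ambiguous: the item may be unattractive, or the user may not have looked at it. Click models describe how these two causes combine (Craswell et al., 2008). In the *position-based* model, each position is examined with a fixed probability. In the *cascade* model, the user reads downwards and leaves after the first click.

The designer rarely knows which description is correct. Zoghi et al. (2017) therefore introduced a class of stochastic click models containing both, and asked for one algorithm that learns in all of them. With $L$ items, $K$ positions and $n$ rounds, the best known regret bound for this class is of order $K\sqrt{Ln\log(nL)}$ (Li, Lattimore and Szepesvári, 2019). The best known lower bound is of order $\sqrt{KLn}$ (Lattimore et al., 2018). To our knowledge the factor $\sqrt K$ between them has remained open, and our goal is to remove it.

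One ingredient of our analysis comes from the Mirsky partition estimator of Pananjady and Samworth (2022), designed for isotonic regression with unknown permutations. That estimator joins two indices by an edge when a pairwise statistic exceeds a threshold, splits the resulting graph into antichains, and treats the members of an antichain as interchangeable. The cost of doing so is controlled by the *diameter* of an antichain, which the threshold bounds. We use a similar diameter bound for regret. The new difficulty is that the learner's own lists determine how often each pair is compared, so no single threshold suits the whole list.

### 1.1 Related work

Cascading bandits were introduced by Kveton et al. (2015). Vial et al. (2022) showed that their minimax regret is of order $\sqrt{Ln}$ up to logarithmic factors, using algorithms tailored to that model. The position-based model was studied by Lagrée et al. (2016) with known examination probabilities and by Komiyama et al. (2017) with unknown ones. In the latter case, Chen et al. (2022) give a worst-case bound of order $K\sqrt{Ln}$.

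Among methods that do not know the click model, BatchRank (Zoghi et al., 2017) has a gap-dependent bound proportional to $K^3L\log n$. TopRank (Lattimore et al., 2018) has worst-case regret $O(\sqrt{K^3Ln\log n})$ under assumptions that do not require a product form; see de la Peña and Zou (2020) for refinements. RecurRank (Li, Lattimore and Szepesvári, 2019) allows $d$-dimensional item features and has regret $O(K\sqrt{dn\log(nL)})$; without features one takes $d=L$. UniRank (Gauthier et al., 2022) has a gap-dependent bound whose leading term is linear in $L$ and free of $K$, but this is not a worst-case guarantee.

TopRank is the closest algorithm to ours. It already arranges a graph of confident comparisons in layers, and these are the antichains of Mirsky (1971). It explores only within a layer, and its analysis charges each item separately for as many as $K$ better items. We explore across layers and charge each item once per resolution. Randomizing the order of items to cancel position effects goes back at least to Radlinski and Joachims (2006). Refining overlapping neighborhoods at different speeds resembles the zooming algorithm of Kleinberg et al. (2008).

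### 1.2 Overview of contributions

Theorem 1 gives three guarantees for one algorithm that knows only $(K,L,n)$. Ignoring logarithmic factors and an additive term of order $L$, they are as follows.

- The regret is at most $\sqrt{KLn}$, which determines the minimax rate (Corollary 1).
- The regret is at most $\sqrt{VLn}$, where $V\le K$ is the expected number of clicks on the best list. Proposition 1 gives a matching lower bound for each position-based examination profile.
- The regret is at most a sum with one inverse gap per item, to which exact ties contribute nothing.

Clicks within a round may be arbitrarily dependent.

### 1.3 Organization

Section 2 formulates the problem and Section 3 states the results. Section 4 contains the proofs, and Section 5 discusses what remains open.

## 2 Background and problem formulation

Item $i\in[L]$ has unknown attractiveness $\alpha_i\in(0,1]$. For the analysis only, label the items so that $\alpha_1\ge\dots\ge\alpha_L$. A list is a permutation $a$ of $[L]$, with $a(k)$ the item in position $k$. Only the first $K\le L$ positions are displayed.

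In round $t$ the learner chooses a list $A_t$ and observes which items are clicked. We make three assumptions.

**(A1)** Given the past and $A_t=a$, position $k$ is clicked with probability
$$
\alpha_{a(k)}\,\chi_k\big(a(1),\dots,a(k-1)\big).
$$
The functions $\chi_k$ are unknown, take values in $[0,1]$, and vanish for $k>K$.

**(A2)** Each $\chi_k$ is bounded below by $\chi_k^*:=\chi_k(1,\dots,k-1)$.

**(A3)** We have $\chi_1^*\ge\chi_2^*\ge\cdots$.

Thus a position is examined least often when the best items precede it. These assumptions hold in the models of Zoghi et al. (2017) and Li, Lattimore and Szepesvári (2019), who also require $\chi_k$ to be symmetric in its arguments. In the position-based model each $\chi_k$ is a constant. In the cascade model, $\chi_k=\prod_{l<k}(1-\alpha_{a(l)})$ for $k\le K$.

As in that work, the benchmark is the list sorted by attractiveness. Its expected number of clicks is $V:=\sum_k\chi_k^*\alpha_k$, and the regret is
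$$
R_n:=nV-\mathbb E[\text{number of clicks in } n \text{ rounds}].
$$
We always have $V\le K$, and $V\le1$ in the cascade model.

It is convenient to work with $\beta_i:=\frac12\log\alpha_i$, so that
$$
s_{ij}:=\frac{\alpha_i-\alpha_j}{\alpha_i+\alpha_j}=\tanh(\beta_i-\beta_j).
$$
Define the *gap* of item $j$ by
$$
\Delta_j:=\min\big\{\,|\beta_i-\beta_j|\vee|\beta_{i'}-\beta_j|\;:\;i\le K,\ \alpha_{i'}<\alpha_i\big\},
$$
with $\min\emptyset=\infty$. If $\alpha_j<\alpha_K$, then $\Delta_j=\beta_K-\beta_j$. Otherwise $\Delta_j$ is the distance from $\beta_j$ to the nearest *different* value of $\beta$. Note that $\Delta_j\le\Delta_z+|\beta_j-\beta_z|$ for all $j,z$.

The *Mirsky partition* of a directed acyclic graph is obtained by removing all vertices that have no incoming edge, and repeating. Each removed set is an antichain. Every vertex in one of these sets, after the first, has an incoming edge from the preceding set.

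**General notation.** We write $\Lambda:=3\log(2nL)$ and $r_m:=2^{-m}$. The symbols $c,C$ denote positive universal constants whose values may vary.

## 3 Main results

We first give a lower bound, and then an algorithm that attains it.

### 3.1 Fundamental limits

The following proposition extends the lower bound of Lattimore et al. (2018) to arbitrary examination profiles.

**Proposition 1.** *Consider the position-based model with independent clicks and known examination probabilities $1\ge\chi_1\ge\dots\ge\chi_K>0$. Put $S_u:=\sum_{k\le u}\chi_k$ and $S:=S_K$. Suppose that $L\ge64K$ and $nS\ge L$. Then for every algorithm there is an $\alpha\in[1/2,3/4]^L$ such that*
$$
R_n\ge\frac1{384}\sqrt{\frac{Ln}{S}}\;\max_{u\in[K]}\big(S_u-S_{\lfloor u/2\rfloor}\big)\ge\frac{c\sqrt{VLn}}{\log(2K)}.
$$
*In particular, if every $\chi_k$ equals one, then $R_n\ge\sqrt{KLn}/768$.*

### 3.2 Attaining the limits in polynomial time

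The algorithm explores by *shuffling* a set of items, called a *pool*. This means that it permutes the items uniformly at random among the positions they occupy, which need not be consecutive.

Suppose that $i$ and $j$ belong to the same shuffled pool. If the one displayed earlier is clicked, we say that a *duel* took place and that this item won it. We keep the following statistics.

- $N_{ij}=N_{ji}$ is the number of duels between $i$ and $j$ so far.
- $\hat s_{ij}$ is the number of those duels won by $i$, minus the number won by $j$, divided by $N_{ij}$.
- $\underline s_{ij}$ is the largest value taken so far by $\hat s_{ij}-\sqrt{2\Lambda/N_{ij}}$. It equals $-\infty$ before the first duel and when $i=j$.

Let $G$ be the graph on $[L]$ with an edge $i\to j$ when $\underline s_{ij}>0$. For $m\ge1$, let $G_m$ have an edge $i\to j$ when $\underline s_{ij}>r_m$. Write $\mathcal N_m(i)$ for the set of items, including $i$ itself, that are not joined to $i$ by an edge of $G_m$ in either direction.

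Set $\bar m:=\lceil\log_2(nK)\rceil+1$ and $T_m:=200\Lambda/r_m^2$. The *level* of item $i$ is the largest $m\in\{0,\dots,\bar m\}$ such that
$$
N_{ij}\ge T_{m'}\qquad\text{for all } 1\le m'\le m \text{ and all } j\in\mathcal N_{m'}(i)\setminus\{i\}.
$$
Over time, the sets $\mathcal N_m(i)$ can only shrink and levels can only rise.

Finally, let $m^*$ be the positive integer closest to $\frac12\log_2\{Kn/(L\Lambda)\}$, and put
$$
p_0:=\frac12,\qquad p_m:=\frac1{4\bar m}+\frac{2^{-|m-m^*|/2}}{24}\quad(1\le m<\bar m).
$$
These numbers sum to at most one.

---

**Algorithm: Multiscale Mirsky ranking** (one round)

**I. (Base list)** Compute the Mirsky partition of $G$. Let $b$ list its antichains in order, with an arbitrary order inside each one.

**II. (Pools)**

a. The pool of level $0$ is the union of $\mathcal N_1(i)$ over all items $i$ of level $0$.

b. For $1\le m<\bar m$, restrict $G_m$ to the items of level exactly $m$ and compute its Mirsky partition $D_1,D_2,\dots$. The pools of level $m$ are $Q_h:=\bigcup_{i\in D_h}\mathcal N_m(i)$ for $h=1,2,\dots$.

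**III. (Randomization)** Draw level $m$ with probability $p_m$, and no level with the remaining probability. If $m=0$, select the pool of level $0$. If $m\ge1$, draw a uniform residue modulo $5$ and select the pools $Q_h$ of level $m$ whose index has that residue.

**IV. (Display)** Starting from $b$, shuffle the selected pools independently. Display the resulting list and record the duels.

If a graph has a cycle or two selected pools intersect, display an arbitrary list and record nothing.

---

Each round takes $O(L^2\bar m)$ operations. The fallback in the last line is needed only on an event of small probability.

The level of an item certifies that every item not yet ordered against it is close to it in attractiveness. This controls the diameter of its antichain, and hence the loss of the base list. The pools extend beyond the antichains, so all items of similar attractiveness are compared *at the same time*. An item therefore does not have to be overtaken by its superiors one after another.

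**Theorem 1.** *Under (A1)–(A3), multiscale Mirsky ranking satisfies all of the following bounds.*

*(a) Worst-case bound:* $\;R_n\le C\big(\sqrt{KLn\Lambda}+L\Lambda^2\big)$.

*(b) Adaptation to the click model:* $\;R_n\le C\big(\Lambda\sqrt{VLn}+L\Lambda^2\big)$.

*(c) Adaptation to gaps and ties:* $\;R_n\le C\Lambda^2\sum_{j=1}^L\big(1+1/\Delta_j\big)$.

In part (a), the leading term improves on RecurRank by a factor $\sqrt K$ and on TopRank by a factor $K$.

Part (b) matches Proposition 1 up to logarithmic factors, even though the lower bound allows the learner to know the examination probabilities. In the cascade model it gives $C(\Lambda\sqrt{Ln}+L\Lambda^2)$, with no dependence on $K$. This is the rate of Vial et al. (2022), now obtained without knowing that the model is a cascade.

Part (c) can be compared with the TopRank bound of order $\log n\sum_j\sum_{i\le K\wedge(j-1)}1/s_{ij}$. The inner sum disappears at the price of one more logarithm.

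**Corollary 1.** *Let $R_n^*$ be the minimax regret over all models satisfying (A1)–(A3). If $L\ge64$ and $nK\ge128L$, then*
$$
c\sqrt{KLn}\;\le\;R_n^*\;\le\;C\sqrt{KLn}\;\Lambda^{3/2}.
$$
*If $nK\ge L\Lambda^3$, the factor $\Lambda^{3/2}$ may be replaced by $\Lambda^{1/2}$.*

## 4 Proofs of main results

### 4.1 Proof of Proposition 1

We use a standard change-of-measure argument (Auer et al., 2002). Fix $u\in[K]$ and put $\delta:=\frac1{96}\sqrt{L/(nS)}\le\frac14$. Independently declare each item *good* with probability $\gamma:=2u/L$. Good items have attractiveness $\frac12+\delta$ and the others have attractiveness $\frac12$.

Let $U$ be the number of good items and $H_t$ the number of good items displayed in round $t$. The regret in round $t$ is at least $\delta(S_{U\wedge K}-S_{H_t})\ge0$. On the event $\{U\ge u,\ H_t\le u/2\}$ it is at least $\delta(S_u-S_{\lfloor u/2\rfloor})$. Chebyshev's inequality gives $\mathbb P(U<u)\le2u/(u+1)^2\le\frac12$. It therefore suffices to show that $\mathbb P(H_t>u/2)\le\frac14$.

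Let $\mathbb P_i^+$ and $\mathbb P_i^-$ be the laws of the interaction given that $i$ is good and given that it is not. Let $Z_i$ be the sum, over all rounds, of the examination probability of the position holding $i$. Then $\sum_iZ_i=nS$. Since $\gamma\le\frac12$, we also have $\mathbb P_i^-\le2\mathbb P$.

For $x\in[0,1]$, the Kullback–Leibler divergence from $\mathrm{Ber}(x/2)$ to $\mathrm{Ber}(x/2+x\delta)$ is at most $8x\delta^2$. By convexity, the chain rule and Pinsker's inequality,
$$
\sum_i\mathrm{TV}(\mathbb P_i^+,\mathbb P_i^-)\le\sum_i\sqrt{4\delta^2\,\mathbb E_i^-Z_i}\le\delta\sqrt{8LnS}\le\frac L{32}.
$$
It follows that
$$
\mathbb EH_t=\gamma\sum_i\mathbb P_i^+(i\text{ is displayed in round }t)\le\gamma\Big(2K+\frac L{32}\Big)\le\frac u8 .
$$
Markov's inequality gives $\mathbb P(H_t>u/2)\le\frac14$. Summing over rounds proves the first inequality of the proposition.

For the second, the differences $S_u-S_{\lfloor u/2\rfloor}$ at $u=K,\lfloor K/2\rfloor,\lfloor K/4\rfloor,\dots,1$ sum to $S\ge V$, and there are at most $1+\log_2K$ of them. For the last claim take $u=K$. ∎

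### 4.2 Proof of Theorem 1

We introduce some notation, state four lemmas, and deduce the theorem. The lemmas are proved afterwards. Quantities attached to round $t$ are computed from the first $t-1$ rounds.

For a set $Q$ of items, let
$$
\chi(Q):=\sum_{k:\,b(k)\in Q}\chi_k^*.
$$
Let $q_t(i,j)$ be the probability of a duel between $i$ and $j$ in round $t$, given the past and the selected pools. Let $\mathcal E_t$ be the event that for every pair $i\ne j$, after every round $\tau<t$,
$$
|\hat s_{ij}-s_{ij}|\le\sqrt{2\Lambda/N_{ij}}\ \ \text{ if } N_{ij}\ge1,\qquad\text{and}\qquad N_{ij}\ge\frac12\sum_{\tau'\le\tau}q_{\tau'}(i,j)-\Lambda. \tag{1}
$$
These events decrease with $t$, and $\mathcal E_t$ is determined before round $t$.

**Lemma 1 (Duels).**

*(a) Suppose that $i\ne j$ belong to a shuffled pool $Q$. Given the past and the selected pools, $i$ wins a duel against $j$ with probability $\alpha_iw$, and $j$ wins a duel against $i$ with probability $\alpha_jw$, for a common $w\ge\chi(Q)/(2|Q|)$.*

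*(b) We have $\mathbb P(\mathcal E_n)\ge1-1/(nL)$.*

The *head* of a pool $Q_h$ of level $m\ge1$ is a most attractive item of $D_h$. The head of a nonempty pool of level $0$ is a most attractive item of level $0$. Heads are used only in the analysis.

**Lemma 2 (Diameters).** *On $\mathcal E_t$, the following hold in round $t$ for each $m\ge1$.*

*(a) Every edge points to a strictly less attractive item. If $|\beta_i-\beta_j|\le r_m$, then $j\in\mathcal N_m(i)$.*

*(b) If $i$ has level at least $m$, then*
$$
|\beta_i-\beta_j|\le\begin{cases}1.4\,r_m&\text{if } j\in\mathcal N_m(i),\\ 0.82\,r_m&\text{if } j\in\mathcal N_{m+1}(i),\\ r_m/4&\text{if no edge of } G \text{ joins } i \text{ and } j.\end{cases}
$$

*(c) Every member $j$ of a level-$m$ pool with head $z$ satisfies $-2.8r_m\le\beta_j-\beta_z\le1.4r_m$. The values of $\beta$ at the heads of $Q_1,Q_2,\dots$ decrease by more than $r_m$ at each step. The selected pools are disjoint.*

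*(d) Every member $j$ of the level-$0$ pool with head $z$ satisfies $\alpha_j\le5\alpha_z$.*

In particular, the fallback is not used on $\mathcal E_t$.

Define the *mass* of a pool $Q$ with head $z$ as $X(Q):=\alpha_z\chi(Q)$; an empty pool has mass zero. Call a pool of level $m$ *relevant* if $m=0$ or $\Delta_z\le7r_m$. Let $Y_{t,m}$ be the total mass of the relevant pools of level $m$ in round $t$. Let $\tilde Y_{t,m}$ be the total mass of those among them that are selected. Finally, put
$$
\rho(a):=\sum_{k\le K}\chi_k^*\,(\alpha_k-\alpha_{a(k)})_+,\qquad L_m:=\big|\{j:\Delta_j\le11r_m\}\big|.
$$

**Lemma 3 (Loss in one round).** *On $\mathcal E_t$, for every $M\in[\bar m]$,*
$$
\rho(A_t)\le C\sum_{m=0}^{M-1}r_mY_{t,m}+Cr_MV.
$$

**Lemma 4 (Exploration budget).** *On every sample path,*
$$
\sum_{t\le n}\mathbf 1_{\mathcal E_t}\tilde Y_{t,0}\le CL\Lambda^2,\qquad\sum_{t\le n}\mathbf 1_{\mathcal E_t}\tilde Y_{t,m}\le CL_m\Lambda\,4^m\quad(1\le m<\bar m).
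$$

We now prove the theorem. By (A1) and (A2), the list $a$ receives at least $\sum_k\chi_k^*\alpha_{a(k)}\ge V-\rho(a)$ clicks in expectation. Hence $R_n\le\sum_t\mathbb E\rho(A_t)$. Since $\rho\le K$, Lemma 1(b) shows that the events $\mathcal E_t^c$ contribute at most $1$ in total.

Given the past, each pool of level $m$ is selected with probability at least $p_m/5$. Therefore
$$
\mathbb E\big[\mathbf 1_{\mathcal E_t}Y_{t,m}\big]\le\frac5{p_m}\,\mathbb E\big[\mathbf 1_{\mathcal E_t}\tilde Y_{t,m}\big].
$$
Combining this with Lemmas 3 and 4 gives, for every $M\in[\bar m]$,
$$
R_n\le C\Big\{L\Lambda^2+\Lambda\sum_{m=1}^{M-1}\frac{2^mL_m}{p_m}+2^{-M}Vn\Big\}. \tag{2}
$$

**Part (a).** Take $M=m^*\le\bar m$. Use $L_m\le L$, $V\le K$ and $p_m\ge2^{(m-m^*)/2}/24$. The last two terms in (2) are then at most $C(L\Lambda2^{m^*}+2^{-m^*}Kn)$. The claim follows because $2^{m^*}$ is within a constant factor of $1\vee\sqrt{Kn/(L\Lambda)}$.

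**Part (b).** Use $p_m\ge1/(4\bar m)\ge1/(4\Lambda)$. The last two terms in (2) are at most $C(L\Lambda^22^M+2^{-M}Vn)$. Choose $M\in[\bar m]$ with $2^M$ within a constant factor of $1\vee\sqrt{Vn/(L\Lambda^2)}$.

**Part (c).** Take $M=\bar m$, so that $2^{-M}Vn\le1$. Use $p_m\ge1/(4\Lambda)$ together with
$$
\sum_{m\ge1}2^mL_m=\sum_j\ \sum_{m\ge1:\,2^m\le11/\Delta_j}2^m\le22\sum_j\frac1{\Delta_j}.
$$
This completes the proof of the theorem. ∎

It remains to prove the lemmas.

#### 4.2.1 Proof of Lemma 1

**Part (a).** Condition on the past and the selected pools. Let $\kappa$ be the earlier of the positions of $i$ and $j$. Exchanging $i$ and $j$ preserves the law of $A_t$, the value of $\kappa$, and all entries before position $\kappa$. Consequently,
$$
w:=\mathbb E\big[\mathbf 1\{A_t(\kappa)=i\}\,\chi_\kappa\big(A_t(1),\dots,A_t(\kappa-1)\big)\big]
$$
does not change when the indicator of $i$ is replaced by that of $j$. By (A1), the two winning probabilities are $\alpha_iw$ and $\alpha_jw$.

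Let $k_1<\dots<k_B$ be the positions occupied by $Q$. The probability that $i$ is at $k_\ell$ and $j$ comes later is $(B-\ell)/\{B(B-1)\}$. These probabilities decrease in $\ell$ and sum to $\frac12$. By (A2), (A3) and Chebyshev's sum inequality,
$$
w\ge\sum_{\ell=1}^B\frac{B-\ell}{B(B-1)}\,\chi^*_{k_\ell}\ge\frac{\chi(Q)}{2B}.
$$

**Part (b).** Fix a pair. By part (a), given the past and the occurrence of a duel, its outcome is a $\pm1$ variable with mean $s_{ij}$. By Hoeffding's lemma,
$$
\exp\big\{\eta N_{ij}(\hat s_{ij}-s_{ij})-\eta^2N_{ij}/2\big\}
$$
is a supermartingale in the round index for every real $\eta$. Apply Ville's inequality with $\eta=\pm\sqrt{2\Lambda/N}$ for each $N\in[n]$. The first bound in (1) then fails with probability at most $2ne^{-\Lambda}$.

Next, $\exp\{(1-e^{-1})\sum_{\tau'\le\tau}q_{\tau'}(i,j)-N_{ij}\}$ is also a supermartingale. Hence the second bound in (1) fails with probability at most $e^{-\Lambda}$.

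A union bound over pairs gives a failure probability of at most $2nL^2e^{-\Lambda}\le1/(nL)$. No independence between different pairs was used. ∎

#### 4.2.2 Proof of Lemma 2

On $\mathcal E_t$ we have $\underline s_{ij}\le s_{ij}$ for all pairs. If $N_{ij}\ge T_m$, we also have
$$
\underline s_{ij}\ge s_{ij}-2\sqrt{2\Lambda/T_m}=s_{ij}-r_m/5. \tag{3}
$$
Moreover, $|s_{ij}|\le|\beta_i-\beta_j|$ always, and $|\beta_i-\beta_j|\le\frac76|s_{ij}|$ whenever $|s_{ij}|\le0.6$.

**Part (a)** follows from $\underline s_{ij}\le s_{ij}$ and $|s_{ij}|\le|\beta_i-\beta_j|$.

**Part (b).** Assume $j\ne i$. In all three cases $j\in\mathcal N_m(i)$, so $N_{ij}\ge T_m$. Apply (3) to both orientations of the pair. This bounds $|s_{ij}|$ by $1.2r_m$, $0.7r_m$ and $0.2r_m$, respectively. Each of these is at most $0.6$, and multiplying by $\frac76$ gives the claim.

**Part (c).** Every $i\in D_h$ lies in $\mathcal N_m(z)$, so $0\le\beta_z-\beta_i\le1.4r_m$ by part (b). Every member of $Q_h$ is within $1.4r_m$ of some such $i$, which proves the first claim.

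The head of $Q_{h+1}$ has an incoming edge of $G_m$ from an item of $D_h$. Its value of $\beta$ is thus more than $r_m$ below that item's value, and hence more than $r_m$ below the value at the head of $Q_h$.

Two selected pools therefore have heads more than $5r_m$ apart. Since $5>2.8+1.4$, they are disjoint.

**Part (d).** We have $j\in\mathcal N_1(i)$ for some item $i$ of level $0$. If $j$ also has level $0$, then $\alpha_j\le\alpha_z$. Otherwise $i\in\mathcal N_1(j)$ and part (b) applies to $j$. This gives $\alpha_j\le e^{1.4}\alpha_i\le5\alpha_z$. ∎

#### 4.2.3 Proof of Lemma 3

By (A3) and the rearrangement inequality,
$$
\sum_k\chi_k^*\alpha_{b(k)}\le V. \tag{4}
$$

**Loss of the base list.** Fix $k\le K$ and let $j=b(k)$. Let $i$ be a most attractive item among those in the antichain of $j$ or in a later antichain. Fewer than $k$ items lie in earlier antichains, so $\alpha_i\ge\alpha_k$. By Lemma 2(a), no item in these antichains has an edge to $i$. Hence $i$ lies in the same antichain as $j$, and no edge of $G$ joins them.

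Suppose first that $j$ has level $m\ge1$. Lemma 2(b) gives $\beta_k-\beta_j\le r_m/4$, and so
$$
(\alpha_k-\alpha_j)_+\le r_m\alpha_j.
$$
By (4), the items of level at least $M$ contribute at most $r_MV$ to $\rho(b)$.

If $1\le m<M$, then $j$ belongs to some $D_h$ of level $m$. The head $z$ of $Q_h$ satisfies $0\le\beta_z-\beta_j\le1.4r_m$. If the contribution of position $k$ is positive, then $\alpha_j<\alpha_k$ and both $\beta_j$ and $\beta_k$ are within $1.4r_m$ of $\beta_z$. The pool $Q_h$ is then relevant. So the items of level $m$ contribute at most $r_mY_{t,m}$.

Suppose next that $j$ has level $0$, and let $z$ be the head of the level-$0$ pool. If $i$ has level $0$, then $\alpha_i\le\alpha_z$. Otherwise, Lemma 2(b) applied to $i$ gives $\alpha_i\le e^{1/4}\alpha_j\le2\alpha_z$. In both cases $(\alpha_k-\alpha_j)_+\le2\alpha_z$.

Altogether,
$$
\rho(b)\le2\sum_{m=0}^{M-1}r_mY_{t,m}+r_MV. \tag{5}
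$$

**Loss from shuffling.** Suppose that position $k\le K$ is occupied by a selected pool of level $m$ with head $z$. Write $j=b(k)$ and $j'=A_t(k)$.

If $m=0$, Lemma 2(d) gives
$$
(\alpha_k-\alpha_{j'})_+\le(\alpha_k-\alpha_j)_++5\alpha_z.
$$

If $m\ge1$, then $\beta_j-\beta_{j'}\le4.2r_m$ by Lemma 2(c). We distinguish two cases.

*Case 1: $x:=\beta_k-\beta_j>5r_m$.* Then $\beta_k-\beta_{j'}\le2x$. Since $1-e^{-4x}\le2(1-e^{-2x})$, we obtain $\alpha_k-\alpha_{j'}\le2(\alpha_k-\alpha_j)$.

*Case 2: $\beta_k-\beta_j\le5r_m$.* If $\alpha_{j'}\ge\alpha_k$, the position contributes nothing. Otherwise $\beta_{j'}<\beta_k\le\beta_j+5r_m$, so both $\beta_{j'}$ and $\beta_k$ are within $7r_m$ of $\beta_z$. The pool is then relevant, and $\alpha_k-\alpha_{j'}\le Cr_m\alpha_z$.

Summing over positions gives
$$
\rho(A_t)\le2\rho(b)+C\sum_{m<\bar m}r_m\tilde Y_{t,m}. \tag{6}
$$
For $m<M$ we use $\tilde Y_{t,m}\le Y_{t,m}$. For $m\ge M$, the selected pools are disjoint and each member $j$ satisfies $\alpha_z\le C\alpha_j$. Thus $\tilde Y_{t,m}\le CV$ by (4). Substituting these bounds and (5) into (6) proves the lemma. ∎

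#### 4.2.4 Proof of Lemma 4

The heads change over time. The main point is that one fixed pair of items nevertheless takes part in every pool that we need to count.

**Levels $m\ge1$.** Divide the real line into intervals of length $r_m/8$, called cells. For a cell $I$, let $B_I$ be the set of items $j$ with $\beta_j$ within $3r_m$ of $I$. By Lemma 2(c), on $\mathcal E_t$ at most one pool of level $m$ has its head in $I$, and that pool is contained in $B_I$.

Fix $I$. Let $\mathcal T$ be the set of rounds $t$ in which $\mathcal E_t$ holds and a relevant pool of level $m$ with head in $I$ is selected. Denote that pool by $Q^t$ and its head by $z_t$. Suppose that $\mathcal T$ is nonempty, let $t^*$ be its last round, and put $z:=z_{t^*}$.

In round $t^*$ the item $z$ has level exactly $m<\bar m$. Hence there is an item $y\in\mathcal N_{m+1}(z)\setminus\{z\}$ with $N_{zy}<T_{m+1}$ at the start of that round. Lemma 2(b) gives $|\beta_y-\beta_z|\le0.82r_m$.

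For every $t\in\mathcal T$, it follows that
$$
|\beta_z-\beta_{z_t}|\le r_m/8,\qquad|\beta_y-\beta_{z_t}|\le0.82r_m+r_m/8\le r_m.
$$
By Lemma 2(a), both $z$ and $y$ lie in $\mathcal N_m(z_t)\subseteq Q^t$. This holds whatever their own levels were in round $t$. Since $\alpha_{z_t}\le2\alpha_z$, Lemma 1(a) yields
$$
q_t(z,y)\ge\frac{\alpha_z\,\chi(Q^t)}{2|Q^t|}\ge\frac{X(Q^t)}{4|B_I|}.
$$

Now apply the second bound in (1) at the start of round $t^*$. It shows that $\sum_{t<t^*}q_t(z,y)\le2(T_{m+1}+\Lambda)$. The last round has $X(Q^{t^*})\le|B_I|$. Therefore
$$
\sum_{t\in\mathcal T}X(Q^t)\le8|B_I|\,(T_{m+1}+\Lambda)+|B_I|\le C|B_I|\,\Lambda\,4^m.
$$

Because $Q^{t^*}$ is relevant, each $j\in B_I$ satisfies $\Delta_j\le7r_m+3r_m+r_m/8\le11r_m$. Each item belongs to $B_I$ for at most $50$ cells. Summing over the cells for which $\mathcal T$ is nonempty gives the bound $CL_m\Lambda4^m$.

**Level $0$.** Consider the rounds in which $\mathcal E_t$ holds and a nonempty level-$0$ pool $Q^t$ is selected. Group them by the integer $\ell\ge0$ for which the head has attractiveness in $(2^{-\ell-1},2^{-\ell}]$. The groups with $2^{-\ell}\le1/(nK)$ contribute mass at most $1$ in total. There are at most $C\Lambda$ other groups.

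Fix one of these. Let $t^*$ be its last round and $z$ the head in that round. Since $z$ has level $0$, there is a $y\in\mathcal N_1(z)\setminus\{z\}$ with $N_{zy}<T_1$ at the start of round $t^*$.

Levels only rise and neighborhoods only shrink. So in every earlier round, $z$ had level $0$ and $y$ belonged to $\mathcal N_1(z)$. Both items therefore belong to $Q^t$ in every round of the group, and Lemma 1(a) gives $q_t(z,y)\ge X(Q^t)/(4L)$.

As above, the total mass of the group is at most $8L(T_1+\Lambda)+L\le CL\Lambda$. Summing over groups completes the proof. ∎

### 4.3 Proof of Corollary 1

For the lower bound, put $K':=K\wedge\lfloor L/64\rfloor\ge K/128$. Take $\chi_k=1$ for $k\le K'$ and $\chi_k=0$ otherwise. Since $nK'\ge L$, Proposition 1 applies with $K'$ positions.

For the upper bound, if $nK\le L\Lambda$, then $R_n\le nK\le\sqrt{KLn\Lambda}$. Otherwise $L\Lambda^2\le\sqrt{KLn}\,\Lambda^{3/2}$, and we apply Theorem 1(a). If $nK\ge L\Lambda^3$, then $L\Lambda^2\le\sqrt{KLn\Lambda}$, which gives the last claim. ∎

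## 5 Discussion

*Summary of results.* The minimax regret of online learning to rank in stochastic click models is $\sqrt{KLn}$ up to logarithmic factors. One algorithm attains this rate and also adapts to the expected number of clicks. Not knowing the click model therefore costs only logarithmic factors in the cascade and position-based models.

*Open questions.* For large $n$, a factor $\sqrt{\log(nL)}$ remains between our upper and lower bounds, and we have not optimized constants.

Two related settings are not covered. The first is the more general model of Lattimore et al. (2018), in which click probabilities need not factorize. There, duels need not have fixed odds, and a misplaced item may lose more clicks than its attractiveness explains. Our diameter argument does not apply to that model. The second is the setting with item features, where it remains to determine whether the factor $K$ in the RecurRank bound can be reduced when $L$ is much larger than the feature dimension.
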